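\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Optimal Covariance Inflation\\ under Gaussian Tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Reweighting an isotropic convex body in $\R^n$ by $e^{-t\norm{x}^2}$, as
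Gaussian cooling does, can increase its variance in some direction. Gao, Ji,
and Liu proved that the worst possible increase is $\Theta(n^{2/5})$. We give a
short proof of their full theorem. The upper bound follows from the thin-shell
inequality through a log-determinant argument of Brazitikos and Milman and a
single change of measure. It needs no bootstrap, no Paouris inequality, and no
variance bound for general quadratic forms. For the lower bound we use a
truncated cross-polytope, for which one conditioning identity replaces the
moderate-deviation analysis. The same proof shows that the worst variance at
each fixed precision $t$ has order $\min\{1+n^2t^4,1/t\}$.
\end{abstract}

\section{Introduction}

Gaussian cooling samples from a convex body by passing through Gaussians of
increasing variance restricted to the body \cite{CV18}. In the analyses of Kook
and Vempala \cite{KV25,KVzero}, the speed of this schedule depends on the
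largest covariance eigenvalue of the intermediate measures. A Gaussian weight
always lowers the mean squared norm, but it may stretch one direction while
contracting the others. One therefore asks:
\begin{center}
  \emph{How far can a Gaussian weight stretch an isotropic logconcave measure?}
\end{center}

For a convex body $K\subseteq\R^n$, let $\mu_{K,t}$ be the probability measure
on $K$ with density proportional to $e^{-t\norm{x}^2}$, and put
\[
  Q_n(t):=\sup_{K\ \mathrm{isotropic}}\norm{\Cov(\mu_{K,t})}_{\op},
  \qquad
  Q_n:=\sup_{t>0}Q_n(t).
\]
Kook and Vempala \cite{KVzero} placed $Q_n$ between $\Omega(n^{1/3})$ and
$O(\sqrt{n\log(en)})$. Gao, Ji, and Liu \cite{GJL26} then found its true order,
$n^{2/5}$. This paper simplifies both halves of their proof.

\subsection{Main results}

\begin{theorem}[{Gao--Ji--Liu \cite[Theorem 1.1]{GJL26}}]\label{thm:main}
The following statements hold with universal constants $c,C>0$.
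\begin{enumerate}
  \item[\textup{(i)}] If $\mu_0$ is an isotropic logconcave probability measure
  on $\R^n$ with compact support, and
  $\dd\mu_t\propto e^{-t\norm{x}^2}\dd\mu_0$, then
  $\norm{\Cov(\mu_t)}_{\op}\le Cn^{2/5}$ for all $t\ge0$.
  \item[\textup{(ii)}] If $n$ is large enough, then
  $\norm{\Cov(\mu_{K,t})}_{\op}\ge cn^{2/5}$ for some unconditional isotropic
  convex body $K\subseteq\R^n$ and some $t>0$.
\end{enumerate}
In particular, $Q_n=\Theta(n^{2/5})$.
\end{theorem}

Our body in (ii) is a polytope. It can be tuned to a given precision, which
shows that the upper estimates are sharp for each $t$ separately.

\begin{corollary}\label{cor:profile}
For all $n\ge1$ and $t>0$, the quantity $Q_n(t)$ is within universal constant
factors of $\min\{1+n^2t^4,\,1/t\}$.
\end{corollary}

We quote three results, stated in Section~\ref{sec:inputs}: the thin-shell
inequality, the Brascamp--Lieb inequality, and the textbook bounds for
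logconcave densities on the line. The first is the identity-matrix case of
Letwin's inequality \cite{Let26}, which \cite{GJL26} takes as an input.
Everything else is proved below.

\subsection{Technique overview}

\subsubsection{Upper bound}

\paragraph{The loop in the earlier proof.}
Brascamp--Lieb handles $t\ge n^{-2/5}$, so the task is to prove the bound
$O(1+n^2t^4)$ for smaller $t$. In \cite{GJL26}, the relative entropy of $\mu_t$
is controlled by the spectrum of its second-moment matrix, and that spectrum is
controlled by the entropy. Closing this loop takes a R\'enyi comparison at an
earlier time, Paouris's inequality for projections, two coupled differential
inequalities, and a first-contact argument.

\paragraph{Removing the loop.}
The normalizing constant of $\mu_t$ can be bounded first, with no information
on individual eigenvalues, by following $\log\det\Cov(\mu_t)$ as in
\cite{BM26}. Cauchy--Schwarz then carries an exponential moment of any linear
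functional from $\mu_0$ to $\mu_t$, losing a factor $e^{O(nt^2)}$. Taking
logarithms bounds its standard deviation by $O(1+nt^2)$.

\subsubsection{Lower bound}

\paragraph{One-sided estimates suffice.}
We keep the design of \cite{GJL26}: an axial coordinate shares a budget with
the coordinates of a cube, and the budget is slightly less than a typical point
of the cube needs. The tilt shrinks the cube coordinates and leaves room for
the axial one. In \cite{GJL26}, the two variances needed to isotropize the body
are estimated from both sides, using the Cram\'er--Petrov theorem, tail bounds,
and integrals of slice volumes. We observe that upper bounds are enough. A
smaller transverse variance strengthens the effective tilt, and a smaller axial
variance lengthens the isotropic body.

\paragraph{A linear budget.}
We also replace the quadratic budget by an $\ell_1$ budget. The axial
coordinate can then be traded one for one against a cube coordinate, and
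conditioning on their sum gives the axial bound directly. No slice volume has
to be computed, and the only concentration estimate is Chebyshev's inequality.

\subsection{Related work}

\paragraph{Thin shells and Gaussian tilts.}
Klartag and Lehec \cite{KL25} proved the thin-shell conjecture, and Chen and
Klartag \cite{CK26} obtained the sharp constant. Building on \cite{Bra26},
Brazitikos and Milman \cite{BM26} used Gaussian tilts to deduce small-ball
estimates from it. Lemma~\ref{lem:partition} and its proof are theirs (see the
proofs of Proposition~3.1 and Theorem~4.2 in \cite{BM26}), and we give the
argument in full. Kook and Vempala \cite{KVshell} use a related spectral
argument to bound the variance of $\norm{X}^2$ along the tilt.

\paragraph{Covariance inflation.}
Both \cite{KVzero} and \cite{GJL26} transfer moments from $\mu_0$ by
H\"older-type inequalities. The estimate $O(1+n^2t^4)$ and its combination with
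Brascamp--Lieb come from \cite{GJL26}, as does the method of bounding the
tilted axial density on a window. The example there has a precursor in work of
Bizeul \cite{Biz}. What we add is the direct passage from
Lemma~\ref{lem:partition} to the covariance bound, the polytope and its
analysis, and the lower bound in Corollary~\ref{cor:profile}.

\section{Notation and preliminaries}

\subsection{Conventions and tilt calculus}

We write $\norm{\cdot}$ for the Euclidean norm and $\norm{\cdot}_1$ for the
$\ell_1$ norm. A probability measure is \emph{isotropic} if it has mean zero
and identity covariance. A convex body is isotropic if its uniform law is, and
\emph{unconditional} if it is symmetric about every coordinate hyperplane.

Given a compactly supported probability measure $\mu_0$, let
$\dd\mu_t\propto e^{-t\norm{x}^2}\dd\mu_0$. A subscript $t$ on $\E$, $\Var$, or
$\Cov$ means that $X$ has law $\mu_t$. For continuous $f$, differentiating the
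quotient $\E_0[fe^{-t\norm{X}^2}]/\E_0[e^{-t\norm{X}^2}]$ gives
\begin{equation}\label{eq:flow}
  \frac{\dd}{\dd t}\E_t[f]=-\Cov_t(f,\norm{X}^2).
\end{equation}

\subsection{Useful inequalities}\label{sec:inputs}

\begin{theorem}[{Thin shell \cite[Theorem 1.1]{KL25}}]\label{thm:shell}
There is a universal constant $\kappa$ such that
$\Var(\norm{Y}^2)\le\kappa n$ for every isotropic logconcave random vector $Y$
in $\R^n$.
\end{theorem}

One may take $\kappa=8$ \cite{CK26}, but the value plays no role here.

\begin{theorem}[{Brascamp--Lieb \cite{BL76}}]\label{thm:BL}
If $t>0$ and a probability measure $\nu$ on $\R^n$ has density
$e^{-t\norm{x}^2}$ times a logconcave function, then
$\norm{\Cov(\nu)}_{\op}\le1/(2t)$.
\end{theorem}

\begin{theorem}[{One-dimensional marginals \cite[Section 5]{LV07}}]
\label{thm:line}
Let $X$ be isotropic and logconcave, and let $\theta$ be a unit vector. Then
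$\xi=\langle X,\theta\rangle$ has density at most $1$, and
$\Pp(|\xi|>s)\le e^{1-s}$ for all $s\ge0$.
\end{theorem}

The tail bound says that $|\xi|-1$ is stochastically dominated by a standard
exponential variable, so
\begin{equation}\label{eq:expmoment}
  \E\bigl[e^{|\xi|/2}\bigr]\le2\sqrt e\le4.
\end{equation}

\section{The upper bound}

Throughout this section, $\mu_0$ is isotropic, logconcave, and compactly
supported in $\R^n$.

\begin{theorem}[Directional second moments]\label{thm:upper}
For every unit vector $\theta$ and every $t\ge0$,
\[
  \E_t\bigl[\langle X,\theta\rangle^2\bigr]\le(6+4\kappa nt^2)^2.
\]
\end{theorem}

\subsection{The normalizing constant}

Define $\psi(t):=\log\E_0[e^{t(n-\norm{X}^2)}]$, so that
$\dd\mu_t=e^{t(n-\norm{x}^2)-\psi(t)}\dd\mu_0$.

\begin{lemma}[Brazitikos--Milman]\label{lem:partition}
For every $t\ge0$, we have $0\le\psi(t)\le\kappa nt^2/2$.
\end{lemma}

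\begin{proof}
Put $h(t):=\psi'(t)=n-\E_t[\norm{X}^2]$. Then $h(0)=0$, and
$h'(t)=\Var_t(\norm{X}^2)$ by \eqref{eq:flow}, so $h\ge0$. Let $m_t$ and
$\Sigma_t$ be the mean and covariance of $\mu_t$. The matrix $\Sigma_t$ is
positive definite because $\mu_t$ has a density. Applying $1-s\le-\log s$ to
its eigenvalues gives
\[
  h(t)\le n-\Tr\Sigma_t\le-\log\det\Sigma_t=:L(t).
\]

Now differentiate $\Sigma_t=\E_t[(X-m_t)(X-m_t)^{\mathsf T}]$ using
\eqref{eq:flow}. The terms containing $m_t'$ vanish, since $\E_t[X-m_t]=0$.
With $Y_t:=\Sigma_t^{-1/2}(X-m_t)$, we obtain
\[
  L'(t)=-\Tr(\Sigma_t^{-1}\Sigma_t')
  =\Cov_t(\norm{Y_t}^2,\norm{X}^2)
  \le\sqrt{\kappa n\,h'(t)}.
\]
The last step uses Cauchy--Schwarz and Theorem~\ref{thm:shell}, which applies
because $Y_t$ is isotropic and logconcave under $\mu_t$. Since $L(0)=0$,
Cauchy--Schwarz on $[0,t]$ yields
\[
  h(t)\le L(t)\le\int_0^t\sqrt{\kappa n\,h'(s)}\,\dd s
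  \le\sqrt{\kappa nt\,h(t)}.
\]
Hence $0\le h(t)\le\kappa nt$, and the lemma follows by integration from
$\psi(0)=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\xi:=\langle X,\theta\rangle$ and $\sigma:=\E_t[\xi^2]^{1/2}$. The
function $\cosh\sqrt s=\sum_{k\ge0}s^k/(2k)!$ is convex on $[0,\infty)$, so
Jensen's inequality gives
\[
  \tfrac12e^{\sigma/4}\le\cosh(\sigma/4)\le\E_t[\cosh(\xi/4)]
  \le\E_t\bigl[e^{|\xi|/4}\bigr].
\]
By Lemma~\ref{lem:partition}, Cauchy--Schwarz, and \eqref{eq:expmoment},
\[
  \E_t\bigl[e^{|\xi|/4}\bigr]
  \le\E_0\bigl[e^{t(n-\norm{X}^2)}e^{|\xi|/4}\bigr]
  \le e^{\psi(2t)/2}\,\E_0\bigl[e^{|\xi|/2}\bigr]^{1/2}
  \le2e^{\kappa nt^2}.
\]
Thus $\sigma\le4\log4+4\kappa nt^2\le6+4\kappa nt^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $t\le n^{-2/5}$, Theorem~\ref{thm:upper} bounds every directional variance
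by $(6+4\kappa)^2n^{2/5}$. For $t\ge n^{-2/5}$, Theorem~\ref{thm:BL} bounds it
by $n^{2/5}/2$.
\end{proof}

\section{The lower bound}

Write $d:=n-1$.

\begin{theorem}[A polytope for each precision]\label{thm:lower}
There is a universal constant $c_0\in(0,1/2)$ with the following property. If
$0<t\le1$ and $c_0^2dt^2\ge1$, then some unconditional isotropic polytope
$K\subseteq\R^{d+1}$ satisfies
\[
  \norm{\Cov(\mu_{K,t})}_{\op}\ge\frac1{128}\min\{c_0^4d^2t^4,\,1/t\}.
\]
\end{theorem}

\subsection{Construction and isotropization}

For $0<\eps<1/2$, consider the polytope
\[
  P:=\bigl\{(x,\lambda)\in[-1,1]^d\times\R:\
  \norm{x}_1+|\lambda|\le(\tfrac12-\eps)d\bigr\}.
\]
It is unconditional and invariant under permutations of $x_1,\dots,x_d$. Its
uniform law is therefore centered, with covariance $\diag(\alpha^2I_d,\beta^2)$
for some $\alpha,\beta>0$. Hence
\[
  K_\eps:=\{(y,z)\in\R^d\times\R:\ (\alpha y,\beta z)\in P\}
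\]
is an unconditional isotropic polytope.

\begin{lemma}[Scaling factors]\label{lem:scales}
We have $\alpha\le1$ and $\beta\le1/\eps$.
\end{lemma}

\begin{proof}
Let $(X,\Lambda)$ be uniform on $P$. The first bound holds because $|X_1|\le1$.

The vector $(|X_1|,\dots,|X_d|,|\Lambda|)$ is uniform on
$P\cap[0,\infty)^{d+1}$. Condition on $|X_2|,\dots,|X_d|$ and on
$S:=|X_1|+|\Lambda|$. This fixes $\norm{X}_1+|\Lambda|$, so the only remaining
constraints are $0\le|X_1|\le1$ and $S-|X_1|\ge0$. Thus $|X_1|$ is
conditionally uniform on $[0,\min\{S,1\}]$, and
\[
  \Pp(|\Lambda|\ge1)\le\E[\min\{S,1\}]=2\,\E|X_1|
  =\frac2d\,\E\norm{X}_1\le1-2\eps.
\]
The variable $\Lambda/\beta$ is a coordinate of a uniform point of $K_\eps$, so
its density is at most $1$ by Theorem~\ref{thm:line}. Therefore
$2\eps\le\Pp(|\Lambda|<1)\le2/\beta$.
\end{proof}

\subsection{The axial marginal after tilting}

We first choose $c_0$. Let $U_\tau$ have density proportional to
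$e^{-\tau u^2}$ on $[0,1]$. Its mean is $1/2$ at $\tau=0$ and has derivative
$-\Cov(U_\tau,U_\tau^2)$ by \eqref{eq:flow}. This derivative is continuous in
$\tau$, and it is negative because $u$ and $u^2$ are strictly increasing on
$[0,1]$. By compactness it is at most $-3c_0$ for all $\tau\in[0,1]$, with a
universal $c_0\in(0,1/2)$. Hence
\begin{equation}\label{eq:drift}
  \E[U_\tau]\le\E[U_t]\le\tfrac12-3c_0t
  \qquad\text{whenever }0\le t\le1\text{ and }\tau\ge t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\eps:=c_0t$ and $K:=K_\eps$, and let $Z$ be the last coordinate under
$\mu_{K,t}$. In terms of $x=\alpha y$, the Gaussian weight is
$e^{-\tau\norm{x}^2}e^{-tz^2}$, where $\tau:=t/\alpha^2\ge t$ by
Lemma~\ref{lem:scales}. Integrating over $x$ shows that the density of $Z$ is
proportional to
\[
  f(z):=e^{-tz^2}\,\Pp\bigl(T+\beta|z|\le(\tfrac12-\eps)d\bigr),
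\]
where $T$ is a sum of $d$ independent copies of $U_\tau$. We have
$\Var(T)\le d/4$, and $\E[T]\le(\frac12-3\eps)d$ by \eqref{eq:drift}.

Set $w:=\min\{d\eps^2,t^{-1/2}\}$ and let $|z|\le w$. Then $tz^2\le1$, and
$\beta|z|\le\eps d$ by Lemma~\ref{lem:scales}. Chebyshev's inequality and the
hypothesis $d\eps^2\ge1$ give
\[
  f(z)\ge e^{-1}\,\Pp\bigl(T\le\E[T]+\eps d\bigr)
  \ge e^{-1}\Bigl(1-\frac1{4d\eps^2}\Bigr)\ge\frac14.
\]

Thus $f$ is even, $f\le1$ on $\R$, and $f\ge1/4$ on $[-w,w]$. The density
$f/\!\int f$ of $Z$ is then at most $2/w$, so $\Pp(|Z|>w/8)\ge1/2$. It follows
that $\Var(Z)=\E[Z^2]\ge w^2/128$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $t=d^{-2/5}$. For large $d$ we have $c_0^2dt^2=c_0^2d^{1/5}\ge1$, and
Theorem~\ref{thm:lower} gives
$\norm{\Cov(\mu_{K,t})}_{\op}\ge c_0^4d^{2/5}/128\ge cn^{2/5}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
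Theorems~\ref{thm:upper} and~\ref{thm:BL} give the upper bound.
Theorem~\ref{thm:lower} gives the lower bound when $t\le1$ and
$c_0^2dt^2\ge1$. Otherwise, either $t>1$ or $nt^2\le1+c_0^{-2}$, so
$\min\{1+n^2t^4,1/t\}=O(w^2)$ with $w:=\min\{1,t^{-1/2}\}$. In this case take
the isotropic cube $[-\sqrt3,\sqrt3]^n$. After tilting, each coordinate has
density proportional to $f(z)=e^{-tz^2}\mathbf 1_{\{|z|\le\sqrt3\}}$. The last
paragraph of the proof of Theorem~\ref{thm:lower} applies to this $f$ and $w$,
and gives variance at least $w^2/128$.
\end{proof}

\section*{AI-disclosure}
This paper, including its proofs, was written by an AI system (Claude).

\end{document}
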